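\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Av}{\mathsf{Av}_\delta}
\newcommand{\Hi}{\mathsf{Hi}_\delta}
\newcommand{\Ca}{\mathsf{Ca}_\delta}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\El}{\mathbf{e}}
\newcommand{\Next}{\mathrm{F}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{From canyons to hills by counting a union of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Combe and Giraudo proved that their hill posets are order extensions of their canyon
posets, and that these are order extensions of their avalanche posets. A short and
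self-contained proof is given. The $i$-th letter of the hill attached to a canyon $u$ is
shown to be the number of integers covered by the intervals $(k - u_k, k]$, $k \leq i$.
This number is visibly monotone in $u$, and a single counting lemma does the rest. The same
argument determines exactly the range maps for which the theorem holds.
\end{abstract}

\maketitle

\section*{Introduction}
The Stanley lattice is an order extension of the Tamari lattice. This classical fact
(see~\cite{Knu06,BB09}) is usually checked by translating the covering relations of both
lattices into moves on Dyck paths. Combe and Giraudo~\cite{CG20} generalized these lattices
into posets $\Hi(n)$ of \emph{hills} and $\Ca(n)$ of \emph{canyons}, and added a third
family $\Av(n)$ of \emph{avalanches}. All three consist of words whose letters are bounded
by a map $\delta$, and they are counted by Fuss-Catalan numbers when
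$\delta(i) = m(i - 1)$.

The interaction announced in the title of~\cite{CG20} is its Theorem~2.3.5: for $\delta$
increasing, the composite $\El_{\Hi}^{-1} \circ \El_{\Ca}$ of elevation maps is a bijective
poset morphism from $\Ca(n)$ to $\Hi(n)$. This is the main link of the chain of order
extensions $\Av(n) \to \Ca(n) \to \Hi(n)$. We prove here this theorem and the whole chain
from the definitions alone. The other topics of~\cite{CG20}, such as shellability and
associative algebras, are not considered.

The only earlier proof known to us for general $\delta$ is in the long
version~\cite{CG22}, and we summarize it from memory. It attaches to a canyon $u$ an
auxiliary canyon $\mathrm{d}(u)$, in which the letters dominated by later ones are set to
$0$. It describes the letters that cannot follow $u$ as a disjoint union of intervals read
on $\mathrm{d}(u)$, and shows that $\mathrm{d}(u)$ and $\El_{\Ca}(u)$ have the same sum of
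letters. It then determines the image of $\El_{\Ca}$, and finally compares these sums for
comparable canyons.

We keep the idea that forbidden letters form a union of intervals, but we let the intervals
overlap and use the size of their union to \emph{define} the map:
\begin{equation*}
    \sigma(u)_i := \# \bigcup_{1 \leq k \leq i} (k - u_k, k].
\end{equation*}
Increasing a letter lengthens an interval, so monotonicity is immediate. One count then
shows both that $\sigma$ is a bijection and that it is the map of Combe and Giraudo. There
is no auxiliary canyon and no analysis of covering relations, and the image of $\El_{\Ca}$
is a consequence of the theorem instead of a prerequisite. Two other ingredients are
classical: the reading of a word as a family of intervals comes from the bracket encodings
of the Tamari lattice~\cite{HT72,Pal86}, and building a bijection one letter at a time is
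the method of generating trees~\cite{Wes95}.

Section~\ref{sec:posets} recalls the definitions. Section~\ref{sec:proof} contains the proof
of the theorem. In Section~\ref{sec:consequences}, we complete the chain and find the
weakest possible hypothesis on~$\delta$.

\subsection*{General notations and conventions}
All intervals are sets of integers: $[i, j] := \{k \in \Z : i \leq k \leq j\}$,
$(i, j] := [i + 1, j]$, and $[j] := [1, j]$. In particular, $(i, i]$ is empty. Words have
their letters in $\N = \{0, 1, \dots\}$, the size of a word is its length, and $\epsilon$ is
the empty word. We write $ua$ for the word $u$ followed by the letter $a$, and we set
$u_k := 0$ for $k \leq 0$.

\section{Cliff posets and elevation maps} \label{sec:posets}
The notions of this section are those of~\cite{CG20}.

\subsection{Three families of cliffs}
Fix a map $\delta : \N \setminus \{0\} \to \N$, called a \emph{range map}. It is
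\emph{increasing} if $\delta(1) < \delta(2) < \cdots$. A \emph{$\delta$-cliff} of size $n$
is a word $u_1 \dots u_n$ with $u_i \leq \delta(i)$ for all $i \in [n]$. Such a cliff is
\begin{itemize}
    \item an \emph{avalanche} if $u_1 + \dots + u_i \leq \delta(i)$ for all $i \in [n]$;
    \item a \emph{hill} if $u_1 \leq \dots \leq u_n$;
    \item a \emph{canyon} if $u_{i - j} \leq u_i - j$ for all $i \in [n]$ and
    $j \in [u_i]$ with $j < i$.
\end{itemize}
The corresponding sets $\Av(n)$, $\Hi(n)$, and $\Ca(n)$ are ordered componentwise:
$u \Leq v$ if $u_i \leq v_i$ for all $i$. Each family contains $\epsilon$ and the prefixes
of its elements. A \emph{poset morphism} is an order-preserving map, and a poset $Q$ is an
\emph{order extension} of a poset $P$ if there is a bijective poset morphism from $P$
to~$Q$.

\subsection{Elevation maps}
Let $\Fam$ be $\Hi$ or $\Ca$. For $u \in \Fam$, let
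$\Next_\Fam(u) := \{a \in \N : ua \in \Fam\}$ be the set of letters that can follow $u$. The
\emph{elevation map} $\El_\Fam$ replaces each letter by its rank among the letters that
could follow the same prefix:
\begin{equation}
    \El_\Fam(u)_i := \# \{b \in \Next_\Fam(u_1 \dots u_{i - 1}) : b < u_i\}.
\end{equation}
For instance, a hill $h$ of size $n - 1$ satisfies
\begin{equation} \label{equ:next_hill}
    \Next_{\Hi}(h) = [h_{n - 1}, \delta(n)].
\end{equation}
Hence $\El_{\Hi}(h)_i = h_i - h_{i - 1}$ for every hill $h$. The map $\El_{\Hi}$ is
therefore a bijection from $\Hi(n)$ to $\Av(n)$, whose inverse takes partial sums.

\section{From canyons to hills} \label{sec:proof}

\subsection{Shadows}
The \emph{shadow} of a word $u$ of size $n$ is the set
\begin{equation}
    \Sh(u) := \bigcup_{k \in [n]} (k - u_k, k],
\end{equation}
which may contain nonpositive integers. Let $\sigma(u)$ be the word of size $n$ given by
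$\sigma(u)_i := \# \Sh(u_1 \dots u_i)$. For instance, the nonempty prefixes of $02016$ have
shadows $\emptyset$, $\{1, 2\}$, $\{1, 2\}$, $\{1, 2, 4\}$, and $[0, 5]$, so that
$\sigma(02016) = 02236$.

\begin{Lemma} \label{lem:next}
    Let $\delta$ be increasing, $n \geq 1$, and $u \in \Ca(n - 1)$. The map
    $a \mapsto \# \Sh(ua)$ is an increasing bijection from $\Next_{\Ca}(u)$ to
    $[\# \Sh(u), \delta(n)]$.
\end{Lemma}
\begin{proof}
    Put $k = n - j$ in the definition of canyons. The condition fails at the last letter of
    $ua$ exactly when some $k \in [n - 1]$ satisfies $n - k \leq a$ and
    $u_k > a - (n - k)$, that is, $k - u_k < n - a \leq k$. Thus
    \begin{equation} \label{equ:next_canyon}
        \Next_{\Ca}(u) = \{a \in [0, \delta(n)] : n - a \notin \Sh(u)\}.
    \end{equation}
    Appending $a$ to $u$ adds to the shadow those points $n - b$, $0 \leq b < a$, that are
    not already in it. Hence, for $a \in \Next_{\Ca}(u)$,
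    \begin{equation} \label{equ:count}
        \# \Sh(ua) = \# \Sh(u) + \# \{b \in \Next_{\Ca}(u) : b < a\}.
    \end{equation}
    As $\delta$ is increasing, $k - u_k \geq k - \delta(k) \geq n - \delta(n)$ for all
    $k \in [n - 1]$, so that
    \begin{equation} \label{equ:window}
        \Sh(u) \subseteq [n - \delta(n), n].
    \end{equation}
    By~\eqref{equ:next_canyon}, the set $\Next_{\Ca}(u)$ then has
    $\delta(n) + 1 - \# \Sh(u)$ elements. When $a$ runs through them in increasing order,
    \eqref{equ:count} takes the values $\# \Sh(u), \# \Sh(u) + 1, \dots, \delta(n)$.
\end{proof}

For instance, for $\delta(i) = 2(i - 1)$, the canyon $0201$ can be followed by
$0, 2, 5, 6, 7, 8$, and the resulting shadows have $3, 4, 5, 6, 7, 8$ elements.

\subsection{The order extension}

\begin{Theorem}[Combe and Giraudo] \label{thm:main}
    Let $\delta$ be an increasing range map and $n \geq 0$. Then
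    $\El_{\Hi}^{-1} \circ \El_{\Ca}$ is a well-defined bijective poset morphism from
    $\Ca(n)$ to $\Hi(n)$.
\end{Theorem}
\begin{proof}
    We show by induction on $n$ that $\sigma$ is a bijection from $\Ca(n)$ to $\Hi(n)$ and
    that
    \begin{equation} \label{equ:identity}
        \El_{\Hi} \circ \sigma = \El_{\Ca}.
    \end{equation}
    This is clear for $n = 0$. Let $n \geq 1$ and $u \in \Ca(n - 1)$. The word
    $\sigma(ua)$ is the hill $\sigma(u)$ followed by $\# \Sh(ua)$, and
    $\Next_{\Hi}(\sigma(u)) = [\# \Sh(u), \delta(n)]$ by~\eqref{equ:next_hill}. So
    Lemma~\ref{lem:next} says that $\sigma$ maps the canyons of size $n$ with prefix $u$
    bijectively onto the hills of size $n$ with prefix $\sigma(u)$, and preserves the rank
    of the last letter. Both claims pass therefore from $n - 1$ to $n$. Thus
    $\El_{\Hi}^{-1} \circ \El_{\Ca}$ is the bijection~$\sigma$.

    If $u \Leq v$, then $(k - u_k, k] \subseteq (k - v_k, k]$ for all $k$, whence
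    $\sigma(u) \Leq \sigma(v)$.
\end{proof}

\section{Avalanches and other range maps} \label{sec:consequences}

\subsection{The chain of order extensions}
By Theorem~\ref{thm:main}, $\El_{\Ca} = \El_{\Hi} \circ \sigma$ is a bijection from $\Ca(n)$
to $\Av(n)$. Its inverse also has a visibly monotone expression, which is a form of the
usual rule for reading subtree sizes on the \L{}ukasiewicz word of a tree.

\begin{Proposition} \label{prop:avalanche}
    Let $\delta$ be increasing, $u \in \Ca(n)$, and $x := \El_{\Ca}(u)$. For all
    $i \in [n]$,
    \begin{equation} \label{equ:inverse}
        u_i = \min \{a \in \N : x_{i - a} + \dots + x_i \leq a\}.
    \end{equation}
    In particular, $\El_{\Ca}^{-1} : \Av(n) \to \Ca(n)$ is a bijective poset morphism.
\end{Proposition}
\begin{proof}
    Write $S_k := \Sh(u_1 \dots u_k)$, with $S_k := \emptyset$ for $k \leq 0$.
    By~\eqref{equ:identity}, $x_k = \# S_k - \# S_{k - 1}$, so the sum
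    in~\eqref{equ:inverse} is the cardinality of $D := S_i \setminus S_{i - a - 1}$.

    If $a < u_i$, then $D$ contains $[i - a, i]$, and $\# D > a$. If $a = u_i$, then
    $i - a \notin S_i$ by~\eqref{equ:next_canyon}. Each interval $(k - u_k, k]$ with
    $k \in [i]$ and $k \geq i - a$ then avoids $i - a$, and so lies in $(i - a, i]$. These
    intervals cover $D$, whence $\# D \leq a$. This proves~\eqref{equ:inverse}.

    Finally, increasing letters of $x$ can only shrink the set in~\eqref{equ:inverse}, and
    so cannot decrease its minimum.
\end{proof}

For every increasing $\delta$, we have thus obtained the full chain of order extensions
\begin{equation} \label{equ:chain}
    \Av(n) \xrightarrow{\quad \El_{\Ca}^{-1} \quad} \Ca(n)
    \xrightarrow{\quad \sigma \, = \, \El_{\Hi}^{-1} \circ \, \El_{\Ca} \quad} \Hi(n).
\end{equation}
Neither arrow is an isomorphism in general. For $\delta(i) = i - 1$, the first sends the
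incomparable avalanches $002$ and $011$ to $002 \Leq 012$, and the second sends the
incomparable canyons $001$ and $010$ to $001 \Leq 011$.

\subsection{Almost increasing range maps}
Call $\delta$ \emph{almost increasing} if
\begin{equation} \label{equ:almost}
    \delta(n) \geq \delta(k) + n - k - 1
    \qquad \text{whenever } 1 \leq k < n \text{ and } \delta(k) \ne 0.
\end{equation}
Increasing range maps have this property. So do the zero map and the map with values
$1, 1, 2, 3, 4, \dots$.

\begin{Proposition}
    Theorem~\ref{thm:main} and Proposition~\ref{prop:avalanche} hold for every almost
    increasing range map. For every other range map, $\# \Ca(n) > \# \Hi(n)$ for some~$n$.
\end{Proposition}
\begin{proof}
    The hypothesis on $\delta$ was used only to obtain~\eqref{equ:window}. This inclusion
    also follows from~\eqref{equ:almost}: if $(k - u_k, k]$ is nonempty, then
    $\delta(k) \ne 0$, and its least element is at least
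    $k - \delta(k) + 1 \geq n - \delta(n)$.

    Now let $(k, n)$ violate~\eqref{equ:almost}, with $n$ minimal. The induction proving
    Theorem~\ref{thm:main} still shows that $\sigma$ is a bijection from $\Ca(n - 1)$ to
    $\Hi(n - 1)$. Let $W := [n - \delta(n), n]$ and $u \in \Ca(n - 1)$.
    By~\eqref{equ:next_canyon} and~\eqref{equ:next_hill}, which hold for all range maps,
    \begin{equation*}
        \# \Next_{\Ca}(u) = \# (W \setminus \Sh(u))
        \quad \text{and} \quad
        \# \Next_{\Hi}(\sigma(u)) = \max \{0, \# W - \# \Sh(u)\}.
    \end{equation*}
    The first number is at least the second. It is also positive, since
    $n \in W \setminus \Sh(u)$, so the inequality is strict whenever
    $\Sh(u) \not\subseteq W$. This happens for the canyon whose only nonzero letter is
    $u_k = \delta(k)$, because its shadow contains $k - \delta(k) + 1 < n - \delta(n)$.
    Summing over $u$ gives $\# \Ca(n) > \# \Hi(n)$.
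\end{proof}

\end{document}
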